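\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\sS}{\mathscr S}
\newcommand{\sN}{\mathscr N}
\newcommand{\bu}{\mathbf u}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Simply-Laced Weyl Groups]{The Local-Global Principle for Simply-Laced Weyl Groups}
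\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the Weyl group of a connected simple graph, and let $\lambda,\nu$ be non-zero dominant integral weights. We study the integers $\langle\lambda-w\lambda,\nu\rangle$ as $w$ ranges over $W$. The sizes of $t$-core partitions arise in this way, as do, after a shift, the bends in an integral Soddy sphere packing. For all but finitely many graphs of indefinite type, and for all $\lambda$ and $\nu$, we prove that a sufficiently large integer occurs if and only if it occurs modulo every $q$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Take a finite connected graph $G$ with vertex set $I$, without loops or multiple edges, and fix two non-zero vectors $\lambda,\nu\in\Z_{\ge0}^{I}$. Consider the following game. A {\it position} assigns an integer label $k_i$ to each vertex, and at the start every label is zero. A move consists of choosing a vertex $i$ and making the replacement
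\begin{equation}\label{eq:move}
k_i\ \longmapsto\ \lambda_i+\sum_{j\sim i}k_j-k_i,
\end{equation}
the sum being over the neighbors of $i$. The {\it size} of a position is $\sum_i\nu_ik_i$. Write
$$
\sS=\sS(G,\lambda,\nu)
$$
for the set of sizes of the positions which can be reached.

The moves \eqref{eq:move} are the simple reflections in the Weyl group $W$ of the Kac-Moody algebra with Dynkin diagram $G$. The reachable positions are the vectors $\lambda-w\lambda$, $w\in W$, written in the basis of simple roots. When $\nu=(1,\dots,1)$, the size is what Chapelier-Laget and Gerber \cite{CG} call the {\it atomic length} of $w$.

Two cases have a longer history. If $G$ is a cycle of length $t$, with $\lambda=(1,0,\dots,0)$ and $\nu=(1,\dots,1)$, then $\sS$ is the set of sizes of $t$-core partitions \cite{GKS,CG}. Granville and Ono \cite{GO} completed the proof that this is all of $\Z_{\ge0}$ when $t\ge4$. If $G$ is the complete graph $K_5$ and $\lambda=(123,27,15,9,6)$, then adding $(-11,21,25,27,28)$ to a position gives the bends of five mutually tangent spheres in a Soddy packing. Kontorovich \cite{Kon19} proved that the large bends in such a packing are determined by a congruence condition.
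\\

Which numbers are sizes on a general graph? As a running example, take $G=K_8$ and $\lambda=\nu=(1,\dots,1)$. Playing for a few moves gives
\begin{equation}\label{eq:list}
\sS=\{0,1,3,4,7,9,12,13,15,16,19,21,24,25,27,28,\dots\},
\end{equation}
and no number on this list is
\begin{equation}\label{eq:cong}
\equiv2\pmod 3\qquad\text{or}\qquad\equiv2\pmod4.
\end{equation}
In general, we call an integer {\it represented} if it lies in $\sS$, and {\it admissible} if, for every $q\ge1$, it is congruent modulo $q$ to an element of $\sS$.

Let $C$ be the Cartan matrix of $G$, that is, twice the identity minus the adjacency matrix. If $C$ is positive definite, then $G$ is a Dynkin diagram and $\sS$ is finite. If $C$ is positive semidefinite and singular, then $G$ is an extended Dynkin diagram, and $\sS$ is the set of values of finitely many quadratic polynomials. Every other graph is called {\it indefinite}.

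For indefinite $G$, the group $W$ is usually not arithmetic. Suppose, say, that $C$ is non-singular of size at least five, with at least two negative eigenvalues. Then $W$ is Zariski dense in the orthogonal group of $C$ \cite{BH}, but has infinite index in its integer points, because these have property (T) and $W$ does not \cite{BJS}. Describing $\sS$ is therefore an instance of the local-global problem for thin orbits, surveyed in \cite{Kon13}. We solve it for all but finitely many graphs.

\begin{thm}[The Local-Global Theorem]\label{thm:main}
Let $G$ be an indefinite graph whose Cartan matrix has rank at least $8$, and let $\lambda,\nu\in\Z_{\ge0}^I$ be non-zero. Then the admissible integers form a finite union of residue classes, and only finitely many positive admissible integers fail to be represented.
\end{thm}

Only finitely many graphs have a Cartan matrix of a given rank $r$. Indeed, the rows of $C$ are distinct, and are determined by their entries in $r$ suitable columns, so $|I|\le r+2^r$. In our example the residue classes can be found explicitly.

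\begin{cor}\label{cor:KN}
Let $G$ be a complete graph on at least $8$ vertices, and let $\lambda=\nu=(1,\dots,1)$. A sufficiently large integer is a size if and only if it avoids the two classes \eqref{eq:cong}.
\end{cor}

The values of atomic lengths have so far been studied in finite and affine type \cite{CG,CGJL}. For thin reflection groups, the earlier results we know of in which {\it every} large admissible number is shown to occur are Kontorovich's theorem and its extension to orthoplicial packings by Dias \cite{Dias} and Nakamura \cite{Nak}. Each concerns one group of signature $(4,1)$. In Theorem \ref{thm:main} there is no condition on the signature, and $C$ may be singular. Such a statement is not to be taken for granted. The graph $K_4$ with doubled edges gives the Apollonian circle packings. There the principle holds for almost all integers, by Bourgain and Kontorovich \cite{BK} (see also \cite{FSZ}), but has infinitely many exceptions in many packings, by Haag, Kertzer, Rickards and Stange \cite{HKRS} (see also \cite{RS}).
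\\

The proof restricts the game to a subgroup $\Xi<W$ attached to a sublattice of rank four. If $G$ has no triangle, then $\Xi$ is a group of translations. If $G$ has a triangle, then $\Xi$ is a congruence lattice acting on hyperbolic $3$-space. The device of passing to an arithmetic subgroup of a thin group is due to Sarnak \cite{Sar}, and the subgroup coming from $K_4$ is the one used in \cite{Kon19}.

In \cite{Kon19}, one of the two weights restricts to a null vector, and so the sizes along an orbit of $\Xi$ are values of a shifted quaternary form. This never happens when $\lambda$ and $\nu$ are strictly positive. We must instead find an element of $\Xi$ which puts two given points of hyperbolic $3$-space at a prescribed distance. That is a representation problem for {\it two} definite ternary forms, coupled through the class group of one quadratic field. We treat it by Duke's theorem \cite{Duke} together with the classification of joinings by Einsiedler and Lindenstrauss \cite{EL}, a combination introduced by Aka, Einsiedler and Shapira \cite{AES}.

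This method requires two fixed primes to split in a field which depends on the target number, so it only reaches some of the targets on any one orbit of $\Xi$. But the ambient group supplies infinitely many orbits. We show that finitely many of them can be chosen so that each admissible number meets all the requirements on at least one.

The argument gives no effective bound for the largest exception. It also says nothing about the finitely many indefinite graphs of rank at most $7$, of which $K_5$ is one.

\subsection*{Notation}\

For a lattice $\Lambda$ we put $\Lambda_p:=\Lambda\otimes\Z_p$. A vector of $\Lambda_p$ is {\it primitive} if it is non-zero modulo $p$. The {\it norm} of a vector $v$ is $(v,v)$, and the {\it rank} of a quadratic form is that of its Gram matrix. We write $\A$ and $\A_f$ for the adeles and finite adeles of $\Q$. The spinor norm $\theta$ takes values modulo squares, and sends the reflection in $v$ to $(v,v)$.

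\section{Preliminaries}

From now on, $G$, $\lambda$ and $\nu$ are as in Theorem \ref{thm:main}, and $r\ge8$ is the rank of $C$. Let $R=\Z^I$ be the root lattice, with basis $e_i$ and bilinear form $(e_i,e_j)=C_{ij}$. To make the game linear, extend this symmetric form to
$$
L:=R\oplus\Z a\oplus\Z b
$$
by
$$
(a,e_i)=\lambda_i,\qquad(b,e_i)=\nu_i,\qquad(a,a)=(a,b)=(b,b)=0.
$$
It does not matter whether the result is degenerate. Let $\G$ be the group of isometries of $L$ generated by the reflections
$$
s_i:v\mapsto v-(v,e_i)e_i,\qquad i\in I.
$$
It acts on $R$ as $W$, and trivially on $L/R$. If $k\in R$, then $s_i(a-k)=a-k'$, where $k'$ is obtained from $k$ by \eqref{eq:move}. The size of $k$ is $-(a-k,b)$. Hence, for any $x\in\G a$,
\begin{equation}\label{eq:S}
\sS=\{-(x,y):y\in\G b\}.
\end{equation}

For a vector $v$ of $L$, possibly with extended scalars, let $\bar v$ be the linear form $(v,\cdot)$ on $R$. The orbit $\G b$ lies on the affine quadric
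$$
X:=\{y\in b+R\otimes\C:(y,y)=0\}.
$$
This is defined over $\Z$, and is irreducible of dimension $|I|-1$ because $r\ge3$. Likewise $\G a$ lies on an irreducible quadric $X'\subset a+R\otimes\C$. For $y\in\G b$, the gcd of the coefficients of $\bar y$ equals that of the $\nu_i$.
\\

The graph $G$ has an induced subgraph $A$ which is an extended Dynkin diagram. If $G$ is not a tree we take for $A$ a shortest cycle, and otherwise a subtree of type $\tilde D$ or $\tilde E$. Let $\gd\in R$ be the null root of $A$. It has positive coefficients on $A$, vanishes elsewhere, and is orthogonal to $e_j$ for $j\in A$. Since $G$ is indefinite and connected, some vertex $l\notin A$ has a neighbor in $A$, and then
\begin{equation}\label{eq:delta}
(\gd,e_l)<0.
\end{equation}
Moreover $\gd$ is a positive imaginary root, so every $\g\gd$ has non-negative coefficients \cite[Prop.~5.2, Thm.~5.4]{Kac}. As $\lambda,\nu\ge0$, this gives
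\begin{equation}\label{eq:pos}
(v,\g\gd)\ge0\qquad\text{for all }v\in\G a\cup\G b,\ \g\in\G.
\end{equation}

We let a bivector $f\wedge\ga\in\bigwedge^2R$ act on $L$ by $v\mapsto(v,f)\ga-(v,\ga)f$. When $(f,f)=(f,\ga)=0$, this map is nilpotent, and its exponential is the isometry
\begin{equation}\label{eq:Eich}
\exp(f\wedge\ga):v\mapsto v+(v,f)\ga-\big((v,\ga)+\tfrac12(\ga,\ga)(v,f)\big)f.
\end{equation}
For $\ga\in R$ supported on $A$, set
$$
E(\ga):=\exp(\gd\wedge\ga).
$$
Then $E(\ga+\gb)=E(\ga)E(\gb)$, and $E(e_j)$ is the product of the reflections in the real roots $\gd-e_j$ and $e_j$ \cite[\S6.5]{Kac}. So every such {\it translation} $E(\ga)$ lies in $\G$.

The following lemma says that there are enough conjugates of translations. It is close to the Zariski density theorem of \cite{BH} and to Steinberg's theorem on exterior powers of reflection representations, but has a quick direct proof.

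\begin{lem}\label{lem:span}
The bivectors $\g\gd\wedge\g e_j$, with $\g\in\G$ and $j\in A$, span $\bigwedge^2(R\otimes\Q)$.
\end{lem}
\begin{proof}
Let $\Psi$ be the space of alternating forms on $R\otimes\Q$ which vanish on all these bivectors. It is $\G$-stable. Suppose that it is not zero, and put $c_i:=(e_i,\cdot)$. For $\psi\in\Psi$ we have
\begin{equation}\label{eq:psi}
\psi-s_i\psi=c_i\wedge\psi(e_i,\cdot)\in\Psi.
\end{equation}
Thus $c_i\wedge\eta\in\Psi$ for some $i$ and some linear form $\eta\ne0$ with $\eta(e_i)=0$. If $j\sim i$ and $\eta(e_j)=0$, then \eqref{eq:psi} shows that $c_j\wedge\eta\in\Psi$ too. Walking along a path, we may therefore assume that $i$ has a neighbor $j$ with $\eta(e_j)\neq0$. Then $(c_i\wedge\eta)(e_i,e_j)=2\eta(e_j)\ne0$.

Whenever $\psi\in\Psi$ has $\psi(e_i,e_j)\ne0$ for an edge $\{i,j\}$, it follows that $c_i\wedge c_j\in\Psi$. Indeed, the symmetric group $\langle s_i,s_j\rangle$ acts irreducibly on the span of $e_i,e_j$, and trivially on its orthogonal complement. Hence the sign component of $\psi$ is a non-zero multiple of $c_i\wedge c_j$.

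If $\{j,l\}$ is another edge, then
$$
(c_i\wedge c_j)(e_j,e_l)=1-2(e_i,e_l)\ne0.
$$
By connectedness, $c_j\wedge c_l\in\Psi$ for every edge $\{j,l\}$. Choose $j\in A$ and $l\notin A$. Then $(c_j\wedge c_l)(\gd,e_j)=-2(\gd,e_l)$, which is non-zero by \eqref{eq:delta}. This contradicts the definition of $\Psi$.
\end{proof}

Fix a spanning set $\omega_1,\dots,\omega_d$ of bivectors as in the lemma, and put
$$
u_l(\tau):=\exp(\tau\omega_l),\qquad
\bu(t):=u_1(t_1)u_2(t_2)\cdots u_d(t_d).
$$
The entries of $\bu(t)$ are polynomials in $t$ with integer coefficients, and $\bu(\Z^d)\subset\G$.

\begin{lem}\label{lem:subm}
Work over a field of characteristic $\ne2$ over which the $\omega_l$ span $\bigwedge^2R$. If $\bar v\ne0$, then the vectors $\omega_l(v)$ span $\ker\bar v$. Consequently, if $y\in X$ and $\bar y\ne0$, then $X$ is smooth at $y$, and $t\mapsto\bu(t)y$ is a submersion to $X$ at $t=0$. The same holds for $X'$.
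\end{lem}
\begin{proof}
Clearly $\omega_l(v)\in\ker\bar v$. If $(v,f)=1$ and $(v,\ga)=0$, then $(f\wedge\ga)(v)=\ga$, which proves the first claim. The tangent space of $X$ at $y$ is $\ker\bar y$.
\end{proof}

We will use the following standard facts about quadratic forms \cite{OM}.
\begin{enumerate}
\item[(Q1)] A quadratic space of rank $\ge5$ over $\Q_p$, or of rank $\ge3$ over $\F_p$ with $p$ odd, is spanned by its isotropic vectors. Passing to a hyperplane lowers the rank by at most $2$.
\item[(Q2)] Let $p$ be odd and $\Lambda$ be a unimodular $\Z_p$-lattice of rank $\ge2$. Then $\Lambda$ represents every unit, and the spinor norms of $O(\Lambda)$ and of $\SO(\Lambda)$ are exactly the units. Two primitive vectors of the same norm are $O(\Lambda)$-equivalent. If the rank is $\ge3$, then every element of $\Z_p$ is the norm of two vectors which are independent modulo $p$.
\item[(Q3)] If $P$ is a positive definite ternary space over $\Q$, then the spinor norms of $\SO(P)(\Q)$ are exactly the positive rationals.
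\end{enumerate}

\section{Sizes as Values of Ternary Forms}

In this section we choose a sublattice $\Pi\subset R$ of rank four and a subgroup $\Xi<\G$, and describe the sizes along the orbits of $\Xi$. There are two cases.

\smallskip
{\it The parabolic case.} If $G$ has no triangle, then $A$ has at least four vertices. Call three of them $1,2,3$, and set
$$
\Pi:=\Z\gd\oplus\Z e_1\oplus\Z e_2\oplus\Z e_3,\qquad\Xi:=E(\Pi).
$$
The form on $\Pi$ is positive semidefinite, with radical $\Z\gd$.

\smallskip
{\it The hyperbolic case.} Otherwise $A=\{1,2,3\}$ is a triangle. Let $4\notin A$ be a vertex with a neighbor in $A$, and set
$$
\Pi:=\Z e_1\oplus\Z e_2\oplus\Z e_3\oplus\Z e_4,\qquad\Xi:=\langle s_1,s_2,s_3,s_4\rangle.
$$
By \eqref{eq:delta}, the form on $\Pi$ has signature $(3,1)$. The real vectors of negative norm form two {\it half-cones}. We write $v^\Pi$ for the orthogonal projection of $v$ to $\Pi\otimes\Q$, and extend isometries of $\Pi\otimes\Q$ by the identity on $\Pi^\perp$.

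\smallskip
In both cases, no non-zero vector of $\Pi$ is orthogonal to all of $R$. We write $y_\Pi$ for the restriction of $\bar y$ to $\Pi$.

Our first task is to show that $\Xi$ is a congruence group in the hyperbolic case. When the four vertices span a $K_4$, this was proved in \cite{Kon19} by a volume computation.

\begin{lem}\label{lem:cong}
In the hyperbolic case, $\Xi$ consists of those isometries of $\Pi$ which preserve each half-cone and act trivially on $\Pi^*/\Pi$. Here $\Pi^*$ is the dual lattice.
\end{lem}
\begin{proof}
The generators of $\Xi$ have both properties. Conversely, let $g$ have them. The diagram on $\{1,2,3,4\}$ is indefinite, and the components of its proper subdiagrams are of finite or affine type. For such a diagram, every isometry of the root lattice has the form $\pm\sigma w$, with $\sigma$ a graph automorphism and $w$ in the Weyl group \cite[Cor.~5.10(b)]{Kac}. Write $g$ in this way. The automorphism $\sigma$ fixes $e_1+\dots+e_4$, which has norm $\le0$, so it preserves the half-cones. Hence the sign is $+$, and $\sigma$ acts trivially on $\Pi^*/\Pi$.

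Suppose that $\sigma(i)=j\ne i$. The vertex $4$ has one, two or three neighbors in the triangle. In each of these three graphs, two vertices of equal degree have the same neighbors apart from each other. So $e_i-e_j$ is an eigenvector of the Gram matrix of $\Pi$, with eigenvalue $2$ or $3$. The dual basis then satisfies
$$
e_i^*-\sigma e_i^*=e_i^*-e_j^*=\tfrac12(e_i-e_j)\quad\text{or}\quad\tfrac13(e_i-e_j),
$$
which is not in $\Pi$. Therefore $\sigma=1$.
\end{proof}

\begin{lem}\label{lem:cone}
In the hyperbolic case, the projections $v^\Pi$ of all $v\in\G a\cup\G b$ lie in the closure of one half-cone.
\end{lem}
\begin{proof}
By Lemma \ref{lem:cong}, $\Xi$ is a lattice in $O(3,1)$. So the rays through $\Xi\gd$ are dense in the boundary of a half-cone. By \eqref{eq:pos}, $v^\Pi$ pairs non-negatively with all of that half-cone, and hence lies in the closure of the opposite one.
\end{proof}

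Next we pick the vector $x$ in \eqref{eq:S}. Given $x$, define
$$
\pi:=\begin{cases}\gd&\text{in the parabolic case,}\\ x^\Pi&\text{in the hyperbolic case.}\end{cases}
$$

\begin{lem}\label{lem:x}
There is an $x\in\G a$ such that $(x,\pi)\ne0$, and the linear forms $\bar x$ and $\bar\pi$ are independent.
\end{lem}
\begin{proof}
By Lemma \ref{lem:subm}, $\G a$ is Zariski dense in $X'$. In the parabolic case it suffices that $(x,\gd)\ne0$, since $\bar\gd\ne0$ and $(\gd,\gd)=0$. In the hyperbolic case, fix $\gb\in R\cap\Pi^\perp$ of non-zero norm. It then suffices that $(x,\gb)\ne0$ and $(x^\Pi,x^\Pi)\ne0$. Each of these three polynomials in $x$ is either of degree one, or has quadratic part of rank four. So none is divisible by the irreducible equation of $X'$.
\end{proof}

Fix such an $x$ for the rest of the proof, and let
$$
P:=\{\ga\in\Pi:(x,\ga)=0\}.
$$
Then $\Pi\otimes\Q$ is the orthogonal sum of $P\otimes\Q$ and $\Q\pi$. The ternary lattice $P$ is positive definite, by Lemma \ref{lem:cone} in the hyperbolic case. We write $y^P$ for the orthogonal projection of $y$ to the span of $P$. For $y\in X$, define
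\begin{equation}\label{eq:m}
m_y(n):=(y^P,y^P)-2c\,(y,\pi)-c^2(\pi,\pi),\qquad\text{where }\ c:=-\frac{n+(x,y)}{(x,\pi)},
\end{equation}
and
\begin{equation}\label{eq:D}
D(y):=(y,\pi)^2+(\pi,\pi)(y^P,y^P).
\end{equation}
Thus $D(y)=(y,\gd)^2$ in the parabolic case, and $D(y)=(\pi,\pi)(y^\Pi,y^\Pi)$ in the hyperbolic case.

\begin{prop}\label{prop:tern}
Let $y\in\G b$. Over any field containing $\Q$, the vectors $y'\in X$ for which $y'-y$ is in the span of $\Pi$ and $-(x,y')=n$ are exactly
\begin{equation}\label{eq:yprime}
y'=y-y^P+c\pi+v,
\end{equation}
where $v$ is in the span of $P$ and
\begin{equation}\label{eq:tern}
(v,v)=m_y(n).
\end{equation}
If $D(y)\ne0$, then $m_y(n)\to+\infty$ as $n\to+\infty$.
\end{prop}
\begin{proof}
Any $y'$ with $y'-y$ in the span of $\Pi$ has the shape \eqref{eq:yprime} for some $c$ and $v$. The condition $-(x,y')=n$ gives the value of $c$ in \eqref{eq:m}, and $(y',y')=0$ then becomes \eqref{eq:tern}. In the parabolic case, $m_y$ is linear with slope $2(y,\gd)/(x,\gd)$, which is positive by \eqref{eq:pos}. In the hyperbolic case, it is quadratic with leading coefficient $-1/(\pi,\pi)>0$.
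\end{proof}

To represent $n$, we need a solution of \eqref{eq:tern} for which $y'\in\Xi y$. In the parabolic case, when $(y,\gd)\ne0$, formula \eqref{eq:Eich} shows that this happens exactly when $v$ lies in the lattice coset
\begin{equation}\label{eq:Omega}
\Omega:=\{y^P+(y,\gd)\ga^P:\ga\in\Pi\}.
\end{equation}
In the hyperbolic case it is in general not a congruence condition on $v$, even though $\Xi$ is a congruence group. The reason is that the stabilizer of $y^\Pi$ is compact, and has its own class number.

We record the local versions of $\Xi$. In the parabolic case, let $K_p^+:=E(\Pi_p)$. In the hyperbolic case, let $K_p$ be the subgroup of $\SO(\Pi_p)$ which acts trivially on $\Pi_p^*/\Pi_p$, and let $K_p^+<K_p$ be the kernel of $\theta$.

\section{Proof of the Local-Global Theorem}

We begin by fixing the bad primes. Define sublattices of $R$ by
$$
\Pi^{(0)}:=\Pi,\qquad\Pi^{(l)}:=\sum_{\tau\in\Z}u_l(\tau)\,\Pi^{(l-1)}\quad(1\le l\le d).
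$$
The rational span of $\Pi^{(d)}$ contains $e_1$ and every $\omega_l(e_1)$. So $\Pi^{(d)}$ has finite index in $R$, by Lemma \ref{lem:subm}. Let $S$ be a finite set of primes, containing $2$, such that for $p\notin S$:
\begin{itemize}
\item $\nu\not\equiv0\pmod p$, and $p\nmid[R:\Pi^{(d)}]$;
\item the $\omega_l$ span $\bigwedge^2R$ modulo $p$;
\item $P_p$ is unimodular, $\Pi_p=P_p\oplus\Z_p\pi$, and $(x,\pi)\in\Z_p^\times$.
\end{itemize}
In the hyperbolic case $(\pi,\pi)=(x,\pi)$, so $\Pi_p$ is then unimodular too.

We also fix four distinct auxiliary primes $q_0,q_1,q_2,q_3\notin S$, large enough for Lemmas \ref{lem:trans} and \ref{lem:aux} below. The prime $q_0$ is used only in the hyperbolic case, where we choose it so that the negative integer $\det\Pi$ is a non-square modulo $q_0$.

\begin{Def}\label{def:good}
Let $\sN$ be a set of integers. A vector $y\in\G b$ is {\it good} for $\sN$ if the following hold.
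\begin{enumerate}
\item[(i)] For every $p\notin S$, we have $y_\Pi\not\equiv0\pmod p$.
\item[(ii)] The number $D(y)$ is a unit at $q_1$, $q_2$ and $q_3$. In the hyperbolic case, also $\ord_{q_0}D(y)=1$.
\item[(iii)] For $n\in\sN$, the number $-m_y(n)\det P$ is a non-zero square modulo $q_1$ and modulo $q_2$, and $\ord_{q_3}m_y(n)=1$.
\item[(iv)] For $n\in\sN$ and $p\in S$, there is a $\kappa_p\in K_p^+$ with $-(x,\kappa_py)=n$, such that $(\kappa_py)^P$ lies in a compact subset of $(P\otimes\Q_p)\setminus\{0\}$ which is independent of $n$.
\end{enumerate}
\end{Def}

The Local-Global Theorem will follow by compactness from the next two statements. The first takes place inside a single orbit of $\Xi$.

\begin{thm}\label{thm:orbit}
If $y$ is good for $\sN$, then every sufficiently large $n\in\sN$ equals $-(x,\xi y)$ for some $\xi\in\Xi$.
\end{thm}

The second uses all of $\G$ to choose the orbit.

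\begin{thm}\label{thm:good}
Let $\hat n$ be a point in the closure of $\sS$ in $\hat\Z=\prod_p\Z_p$. Then there are a modulus $M\ge1$ and a vector $y\in\G b$ which is good for the residue class $\hat n\pmod M$.
\end{thm}

Here is the equidistribution theorem on which Theorem \ref{thm:orbit} rests. Let $s=1$ or $2$. Let $P_1,\dots,P_s$ be positive definite ternary lattices, and put $H_i=\SO(P_i)$ and $H=\prod_iH_i$. If $s=2$, assume that $H_1$ and $H_2$ are not isomorphic over $\Q$. Let $S'\ni2$ be a finite set of primes outside which the $P_i$ are unimodular, with $q_1,q_2\notin S'$. Suppose that we have a sequence of data (whose index we suppress), each consisting of
\begin{itemize}
\item an imaginary quadratic field $F$ in which $q_1$ and $q_2$ split;
\item non-zero vectors $v_i\in P_i\otimes\Q$, and $\Q$-isomorphisms $\iota_i$ from the torus $T=\operatorname{Res}_{F/\Q}\mathbb G_m/\mathbb G_m$ to the stabilizer of $v_i$ in $H_i$;
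\item elements $g_i\in H_i(\A_f)$.
\end{itemize}
Assume that $(v_i,v_i)\to\infty$ along the sequence, and that the vector $g_{i,p}^{-1}v_i$
\begin{equation}\label{eq:hyp}
\begin{cases}
\text{is primitive in $P_{i,p}$}&\text{for }p\notin S',\\
\text{has unit norm}&\text{for }p=q_1,q_2,\\
\text{stays in a compact subset of $(P_i\otimes\Q_p)\setminus\{0\}$}&\text{for }p\in S'.
\end{cases}
\end{equation}

\begin{thm}[{\cite{Duke,DSP,EL}, see \cite[\S7]{ALMW}}]\label{thm:equi}
Consider the $T(\A)$-invariant probability measures on the sets
$$
\{H(\Q)\,(\iota_i(t)g_i)_i:t\in T(\A)\}\subset H(\Q)\backslash H(\A).
$$
Every weak-$*$ limit of these measures is invariant under the kernel $H(\A)^+$ of the spinor norms.
\end{thm}

In the language of \cite{ALMW}, the $H_i$ are the projective unit groups of distinct quaternion algebras, and $H(\A)^+$ is the image of the adelic points of the simply connected cover. Hypothesis \eqref{eq:hyp} says that the $i$th toral set has discriminant comparable to $(v_i,v_i)$ and prime to $q_1q_2$. We only need the following consequence.

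\begin{cor}\label{cor:hit}
Fix compact open subgroups $U_i<H_i(\A_f)$. Suppose that, for each term of the sequence, there is a $t\in T(\A_f)$ with
\begin{equation}\label{eq:spin}
\theta(\iota_i(t)g_i)\in\Q_{>0}\,\theta(U_i)\qquad\text{for all }i.
\end{equation}
Then, for all but finitely many terms, there is a $t\in T(\A_f)$ with
$$
\iota_i(t)g_i\in H_i(\Q)\,U_i\qquad\text{for all }i.
$$
\end{cor}
\begin{proof}
The spinor norms give a continuous map from the compact space $H(\Q)\backslash H(\A)$ to the finite group $\Theta=\prod_i\A_f^\times/\Q_{>0}\theta(U_i)$. Let $Y$ be the fiber over the identity. On a torus orbit this map is a translate of a homomorphism. So by \eqref{eq:spin}, each of our measures gives $Y$ mass at least $1/|\Theta|$, and the same holds for any limit $\mu$.

Let $O$ be the image of $H(\R)\prod_iU_i$, a set which is open and closed. By (Q3), the right translates of $O$ by $H(\A)^+$ cover $Y$, and hence finitely many of them do. Theorem \ref{thm:equi} now gives $\mu(O)>0$. As this holds for every limit, all but finitely many of the orbits meet $O$.
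\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}\

Let $y$ be good for $\sN$, and let $n$ tend to infinity through $\sN$. By (ii), $D(y)\ne0$. So $m:=m_y(n)\to\infty$, and we may assume $m>0$.

\smallskip
{\it Local solutions.} We claim that for each $p\notin S$ there is a $\kappa_p\in K_p^+$ such that $-(x,\kappa_py)=n$ and $(\kappa_py)^P$ is primitive in $P_p$. Note that $c$ and $m$ are $p$-integral.

In the parabolic case, we need a primitive vector of norm $m$ in the coset $\Omega_p=y^P+(y,\gd)P_p$. If $p\nmid(y,\gd)$, this coset is $P_p$, and (Q2) applies. If $p\mid(y,\gd)$, then $y^P$ is primitive by (i), and so is every vector in the coset. The equation to be solved for $\ga\in P_p$ is then
$$
(y^P,\ga)+\tfrac12(y,\gd)(\ga,\ga)=-c.
$$
This is a non-trivial linear equation modulo $p$, so Hensel's lemma gives a solution.

In the hyperbolic case, use (Q2) to choose a primitive $v\in P_p$ of norm $m$, and define $y'$ by \eqref{eq:yprime}. Then $y^\Pi$ and $y'^{\,\Pi}$ are primitive vectors of $\Pi_p$ with the same norm. So $\kappa_py=y'$ for some $\kappa_p\in O(\Pi_p)$. The primitive vector $y^\Pi$ lies in a unimodular plane of $\Pi_p$, whose complement is another unimodular plane. Composing with at most two reflections in that complement makes the determinant and the spinor norm of $\kappa_p$ trivial. This proves the claim.

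For $p\in S$, take $\kappa_p$ from (iv). Write $\kappa=(\kappa_p)_p$.

\smallskip
{\it A rational solution.} Every $(\kappa_py)^P$ has norm $m$, by Proposition \ref{prop:tern}. By the Hasse-Minkowski theorem there is a $v_1\in P\otimes\Q$ of norm $m$. Put $P_1:=P$ and $H_1:=\SO(P)$. By Witt's theorem, and (Q2) at almost all primes, there is a $g_1\in H_1(\A_f)$ with
\begin{equation}\label{eq:g1}
g_1^{-1}v_1=(\kappa y)^P.
\end{equation}
The stabilizer of $v_1$ in $H_1$ is the torus $T$ attached to
$$
F=\Q\big(\sqrt{-m\det P}\big),
$$
and we let $\iota_1$ be the inclusion. By (iii), the primes $q_1$ and $q_2$ split in $F$, and $q_3$ ramifies. Condition \eqref{eq:hyp} holds for $i=1$, for any finite $S'\supset S$ not containing $q_1,q_2$.

The spinor norm on $T$ is induced by the norm of $F$. By class field theory, $\Q_{>0}\,\theta(T(\A_f))$ has index two in $\A_f^\times$. It does not contain $\Z_{q_3}^\times$, because $q_3$ ramifies. So there is a $t_0\in T(\A_f)$ with
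\begin{equation}\label{eq:t0}
\theta(t_0g_1)\in\Q_{>0}\,\Z_{q_3}^\times\qquad\text{modulo squares}.
\end{equation}

\smallskip
{\it Conclusion in the parabolic case.} Let $U_1$ be the stabilizer of $\prod_p\Omega_p$ in $H_1(\A_f)$. By (ii), $\Omega_{q_3}=P_{q_3}$, so $\theta(U_1)\supset\Z_{q_3}^\times$, and \eqref{eq:t0} gives \eqref{eq:spin}. Apply Corollary \ref{cor:hit} with $s=1$. For large $n$ we get $tg_1=\rho w$, with $t\in T(\A_f)$, $\rho\in H_1(\Q)$ and $w\in U_1$. Then
$$
\rho^{-1}v_1=wg_1^{-1}v_1
$$
is a rational vector of norm $m$ which lies in every $\Omega_p$, and hence in $\Omega$. By \eqref{eq:Omega}, we are done.

\smallskip
{\it Conclusion in the hyperbolic case.} Identify $H_1$ with the stabilizer of $\pi$ in $\SO(\Pi)$. By Lemma \ref{lem:cone} and (ii), the vectors $\pi$ and $y^\Pi$ lie in the same open half-cone. So $P_2:=\Pi\cap y^\perp$ is positive definite, and $H_2:=\SO(P_2)$ is the stabilizer of $y^\Pi$.

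We check that $H_1\not\cong H_2$. Over $\Q_{q_0}$, the space $P_1$ is isotropic. The space $\Pi$ is unimodular there, with non-square determinant. It is thus the sum of a hyperbolic plane and an anisotropic plane whose non-zero values have even order. By Witt's theorem, $P_2$ is isometric to the sum of that anisotropic plane and a line of norm $-(y^\Pi,y^\Pi)$. This norm has odd order by (ii), so $P_2$ is anisotropic over $\Q_{q_0}$.

Define $y'$ by \eqref{eq:yprime} with $v=v_1$. By Witt's theorem, $y'=\g_0y$ for some $\g_0\in\SO(\Pi)(\Q)$. Since
$$
(\pi,y')=(\pi,y)-(x,y)-n
$$
is negative for large $n$, the map $\g_0$ preserves the half-cones. Hence $\theta(\g_0)>0$.

By \eqref{eq:g1} and Proposition \ref{prop:tern}, we have $g_1\kappa y=y'$. Therefore
$$
g_2:=\g_0^{-1}g_1\kappa\in H_2(\A_f).
$$
Let $v_2$ be the projection of $\g_0^{-1}\pi$ to $P_2\otimes\Q$. As $T$ is the pointwise stabilizer of the plane spanned by $\pi$ and $y'^{\,\Pi}$, the map $\iota_2(t):=\g_0^{-1}t\g_0$ identifies $T$ with the stabilizer of $v_2$ in $H_2$. Computing the Gram determinant of $\pi$ and $y'^{\,\Pi}$ in two ways gives
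$$
(v_2,v_2)=m\,\frac{(\pi,\pi)}{(y^\Pi,y^\Pi)}.
$$
This tends to infinity, and is a unit at $q_1$ and $q_2$.

The vector $g_{2,p}^{-1}v_2$ is the projection of $\kappa_p^{-1}\pi$ to $P_2\otimes\Q_p$. It is therefore bounded independently of $n$, and it satisfies
$$
\kappa_p\big(g_{2,p}^{-1}v_2\wedge y^\Pi\big)=\pi\wedge(\kappa_py)^P.
$$
So it is also bounded away from zero. If $p\notin S$ and $D(y)$ is a $p$-adic unit, then it is integral, and the same identity shows that it is primitive. Thus \eqref{eq:hyp} holds for $i=1,2$, with $S'$ the union of $S$ and the primes at which $D(y)$ is not a unit.

Let $K=\prod_pK_p$ and $U_i=K\cap H_i(\A_f)$. Both $\pi$ and $y^\Pi$ have unit norm at $q_3$, so both $\theta(U_i)$ contain $\Z_{q_3}^\times$. Since $\theta(\kappa)=1$, we have
$$
\theta(\iota_2(t_0)g_2)=\theta(\g_0)\,\theta(t_0g_1).
$$
Hence \eqref{eq:t0} gives \eqref{eq:spin} for both $i$. By Corollary \ref{cor:hit}, for large $n$ there is a $t\in T(\A_f)$ with
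$$
tg_1=\rho_1w_1,\qquad\g_0^{-1}tg_1\kappa=\rho_2w_2,
$$
where $\rho_i\in H_i(\Q)$ and $w_i\in U_i$. Eliminating $tg_1$ gives
$$
\xi:=\rho_1^{-1}\g_0\rho_2=w_1\kappa w_2^{-1}.
$$
The first expression shows that $\xi$ is rational and preserves the half-cones, and the second that $\xi\in K$. So $\xi\in\Xi$ by Lemma \ref{lem:cong}. Finally, $\rho_1$ fixes $x$ and $\rho_2$ fixes $y$, whence
$$
-(x,\xi y)=-(x,y')=n.
$$
This proves Theorem \ref{thm:orbit}.

\subsection{Proof of Theorem \ref{thm:good}}\

We treat in turn the primes in $S$, the auxiliary primes, and all the others. The first lemma moves a $p$-adic point to a place where $K_p^+$ changes the size to first order.

\begin{lem}\label{lem:bad}
Let $p$ be any prime, and let $y\in X(\Z_p)$ have $\bar y\ne0$. There is a $t\in\Z_p^d$ such that $y'=\bu(t)y$ satisfies $(x,y')=(x,y)$ and $y'^{\,P}\ne0$.
\end{lem}
\begin{proof}
We may assume $y^P=0$. By Lemma \ref{lem:subm}, the set $\bu(\Z_p^d)y$ contains a neighborhood of $y$ in $X(\Q_p)$. So it suffices to find such points $y'\in X(\Q_p)$ arbitrarily close to $y$.

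Suppose first that $\bar x$ and $\bar y$ are independent. Near $y$, the level set of $(x,\cdot)$ on $X$ is a manifold with tangent space $\ker\bar x\cap\ker\bar y$. This has codimension two in $R\otimes\Q_p$, so it is not contained in $P^\perp$, which has codimension three. The claim follows.

Suppose instead that $\ker\bar x=\ker\bar y$. This hyperplane contains $P$, and the form on it has rank at least $r-2\ge5$. By (Q1), it contains an isotropic vector $z$ with $z^P\ne0$. Take $y'=y+\tau z$ with $\tau\ne0$ small.
\end{proof}

At a large prime, the orbit can be steered almost anywhere.

\begin{lem}\label{lem:trans}
Let $q$ be a sufficiently large prime, and let $M$ be prime to $q$. Let $y\in\G b$ and $y'\in X(\Z_q)$, and suppose that $\bar y'$ is not a multiple of $\bar y$ modulo $q$. Then there are $\g\in\G$ with $\g\equiv1\pmod M$ for which $\g y$ is arbitrarily close to $y'$ in $L_q$.
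\end{lem}
\begin{proof}
We take $q\notin S$ so large that $C$ has rank $r$ modulo $q$, and first work modulo $q$. Put $z=y'-y$. By (Q1), the space $\ker\bar z$ is spanned by isotropic vectors. If $\bar y\ne0$ vanished on all of them, then $\bar z$, and hence $\bar y'$, would be a multiple of $\bar y$. So there is an isotropic $f\in R\otimes\F_q$ with $(z,f)=0$ and $(y,f)\ne0$. For $\ga=z/(y,f)$, formula \eqref{eq:Eich} gives
$$
\exp(f\wedge\ga)\,y=y'+\tau f
$$
for some $\tau$. Both $y'$ and $y'+\tau f$ have norm zero, and $(y',f)\ne0$, so $\tau=0$.

Nori's theorem \cite[Theorem A]{Nori} states the following, for $q$ large in terms of the dimension. A matrix group over $\F_q$ which is generated by unipotent elements contains the exponential of every nilpotent matrix in the span of the logarithms of its unipotent elements. Apply this to the group generated by $u_1(M),\dots,u_d(M)$. Since the $\omega_l$ span $\bigwedge^2R$ modulo $q$, this group contains an element congruent to $\exp(f\wedge\ga)$.

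We may thus assume that $y\equiv y'\pmod q$. By Lemma \ref{lem:subm} over $\F_q$ and Hensel's lemma, $y'=\bu(t)y$ for some $t\in\Z_q^d$. Approximate $t$ by elements of $M\Z^d$.
\end{proof}

The next lemma supplies the destinations. It is the only place where we need $r$ to be as large as $8$.

\begin{lem}\label{lem:aux}
Let $q$ be a sufficiently large prime, let $y\in\G b$, and let $n,\mu\in\Z_q$. Then there is a $y'\in X(\Z_q)$, with $y'^{\,P}$ not a multiple of $y^P$ modulo $q$, such that
$$
m_{y'}(n)=\mu\qquad\text{and}\qquad D(y')\in\Z_q^\times.
$$
In the hyperbolic case, we may ask instead that $\ord_qD(y')=1$.
\end{lem}
\begin{proof}
Put $R':=R\cap P^\perp\cap x^\perp$. Over $\Q$, the hyperplane $\ker\bar x$ is the orthogonal sum of $P$ and $R'$. So the form on $R'$ has rank at least $r-5\ge3$. Also $\bar\pi$ does not vanish on $R'$, since it vanishes on $P$ and is independent of $\bar x$. Both facts persist modulo large $q$.

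The vectors $w\in b+R_q$ with $w^P=0$ and $-(x,w)=n$ form a coset of $R'_q$. Let $e$ be its dimension. Modulo $q$, the equation $(w,w)=-\mu$ has $q^{e-1}+O(q^{e-2})$ solutions on this coset, uniformly in $n$ and $\mu$. Of these, $O(q^{e-2})$ are singular or satisfy
$$
(w,\pi)^2+\mu(\pi,\pi)\equiv0,
$$
since the last condition confines $w$ to at most two hyperplanes. Lift any other solution to an exact one. By (Q2), choose $v\in P_q$ of norm $\mu$ which is not a multiple of $y^P$ modulo $q$, and set $y'=w+v$. Then $y'\in X$ and $-(x,y')=n$. So $m_{y'}(n)=\mu$ by \eqref{eq:m}, and $D(y')$ is a unit by \eqref{eq:D}.

For the last claim, note that the form on $R\cap\Pi^\perp$ has rank $r-4\ge3$. So we can find in the same way a $w\in b+R_q$ with $w^\Pi=0$ and $(w,w)=-q$. Add to it a vector $v\in P_q$ of norm $q$, chosen as before. Then $D(w+v)=(\pi,\pi)\,q$.
\end{proof}

There remain infinitely many primes at which we must have $y_\Pi\not\equiv0$. We arrange this by moving along one unipotent curve at a time, much as in proofs of strong approximation away from a subset of codimension two (see, e.g., \cite{CX}).

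\begin{lem}\label{lem:prim}
Let $y\in\G b$ and $M\ge1$. Suppose that $y_\Pi\not\equiv0\pmod p$ for each prime $p\notin S$ dividing $M$. Then there is a $y'\in\G b$ with $y'\equiv y\pmod M$, such that $y'_\Pi\not\equiv0\pmod p$ for all $p\notin S$.
\end{lem}
\begin{proof}
Call a vector $v\in L$ {\it $l$-primitive} if $\bar v$ is non-zero on $\Pi^{(l)}$ modulo every $p\notin S$. By the choice of $S$, every vector in $\G b$ is $d$-primitive. We seek one which is $0$-primitive. For $t,t'\in\Z^d$ and $0\le l\le d$, put
$$
y^{(l)}:=u_{l+1}(t_{l+1})\cdots u_d(t_d)\,\bu(t')\,y.
$$

The set $Z=\{z\in b+R\otimes\C:z_\Pi=0\}$ has dimension $|I|-4$. So $u_l(\C)Z$ has dimension at most $|I|-3$, and there is a polynomial $\Phi_l$ which vanishes on it but not on $X$. By Lemma \ref{lem:subm}, $\Phi_l(y^{(l)})$ is a non-zero polynomial in $t',t_d,\dots,t_{l+1}$. We will assign multiples of $M$ to the variables $t',t_d,\dots,t_1$, in this order, keeping all of these polynomials non-zero. This is possible for $t'$ because $M\Z^d$ is Zariski dense. At each later step it rules out only finitely many values.

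Suppose that $y^{(l)}$ has been fixed and is $l$-primitive, where $l\ge1$. Since $\Phi_l(y^{(l)})\neq0$, the polynomials
$$
\tau\mapsto(u_l(\tau)y^{(l)},z),\qquad z\in\Pi^{(l-1)},
$$
have no common complex root. The ideal they generate in $\Z[\tau]$ therefore contains an integer $\Delta\ne0$, and only primes dividing $\Delta$ can divide all their values at an integer $\tau$.

Let $p\notin S$ divide $\Delta$. If $p\mid M$, then $\tau\equiv0\pmod p$ gives a non-zero value, by our assumption on $y$. If $p\nmid M$, then some class of $\tau$ modulo $p$ gives a non-zero value, because the vectors $u_l(-\tau)z$ generate $\Pi^{(l)}$. By the Chinese Remainder Theorem, there are infinitely many $t_l\in M\Z$ for which $y^{(l-1)}$ is $(l-1)$-primitive. Choose one which has not been ruled out, and continue. At the end take $y'=y^{(0)}$.
\end{proof}

Now let $\hat n=(\hat n_p)_p$ be as in Theorem \ref{thm:good}. By \eqref{eq:S} and compactness, the closure of $\G b$ in $\prod_{p\in S}L_p$ contains a point $(y_p)$ with $-(x,y_p)=\hat n_p$. Each $\bar y_p$ is non-zero, since the gcd of the coefficients of $\bar y$ is constant on $\G b$. By the Chinese Remainder Theorem, this closure is stable under $\prod_{p\in S}\bu(\Z_p^d)$. So Lemma \ref{lem:bad} lets us assume that $y_p^P\ne0$ for every $p\in S$.

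For $p\in S$, pick $\ga\in P$ with $(y_p,\ga)\ne0$. If $\tau\in\Q_p$ is small, then $\exp(\tau\,\pi\wedge\ga)$ lies in $K_p^+$. (In the hyperbolic case its spinor norm is trivial because it is a square.) Moreover,
$$
\frac{d}{d\tau}\Big|_{\tau=0}\big(x,\exp(\tau\,\pi\wedge\ga)\,y_p\big)=-(y_p,\ga)(x,\pi)\ne0.
$$
By the implicit function theorem, condition (iv) of Definition \ref{def:good} holds at $p$ for all $y$ near $y_p$ and all $n$ near $\hat n_p$. Choose $y\in\G b$ in these neighborhoods for all $p\in S$.

Next apply Lemmas \ref{lem:aux} and \ref{lem:trans} at $q_1$, $q_2$ and $q_3$ in succession, with $n=\hat n_q$ and with
$$
\mu=-\det P,\qquad\mu=-\det P,\qquad\mu=q_3,
$$
respectively. In the hyperbolic case, also apply them at $q_0$, using the last claim of Lemma \ref{lem:aux}. At each step take for $M$ a high power of the product of the primes already treated, including those in $S$, so that earlier conditions survive. The resulting $y$ satisfies (ii), and satisfies (iii) and (iv) for all $n$ in a neighborhood of $\hat n$. It also has $y^P\not\equiv0$, and hence $y_\Pi\not\equiv0$, modulo each auxiliary prime used.

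Finally, apply Lemma \ref{lem:prim}, again with $M$ a high power of the product of the primes treated. This adds (i) and disturbs nothing else. Theorem \ref{thm:good} is proved.

\subsection{Proof of Theorem \ref{thm:main}}\

Let $\hat\sS$ be the closure of $\sS$ in $\hat\Z$. An integer is admissible exactly when it lies in $\hat\sS$. By Theorems \ref{thm:orbit} and \ref{thm:good} and by \eqref{eq:S}, each point of $\hat\sS$ lies in a residue class all of whose sufficiently large members are represented. These members are dense in the class, so the whole class lies in $\hat\sS$. Since $\hat\sS$ is compact, it is the union of finitely many such classes. Both assertions of the theorem follow.

\subsection{Explicit Example}\

We finish by proving Corollary \ref{cor:KN}. Let $G$ be complete on at least $8$ vertices, and let $\lambda=\nu=(1,\dots,1)$. The eigenvalues of $C$ are $3$ and $3-|I|$, so Theorem \ref{thm:main} applies. It remains to find the admissible numbers.

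In a position of size $s$, a move at $i$ adds $1+s-3k_i$ to the label and to the size. Modulo $3$ it sends $s$ to $1-s$, so $s\not\equiv2\pmod3$. It changes the parity of $k_i$ only if $k_i\equiv s\pmod2$, so by induction at most one label is odd. If $s=2s'$ is even, then all labels are even, say $k_i=2k_i'$. The relation $(a-k,a-k)=0$ becomes
$$
3\sum_ik_i'^{\,2}=s'(s'+1).
$$
The left side has the parity of $s'$, and the right side is even. Thus $4\mid s$, and the classes \eqref{eq:cong} are indeed obstructed.

For the converse, we use the translations attached to the various triangles. Suppose that a position of size $s$ has labels $k,0,0$ at the vertices $1,2,3$. Put $\ga=\ga_1e_1+\ga_2e_2$ and $N(\ga)=\ga_1^2-\ga_1\ga_2+\ga_2^2$. By \eqref{eq:Eich}, applying $E(\ga)$ changes only these three labels, and gives the size
\begin{equation}\label{eq:ex}
s-3k\,(\ga,e_1)+9(1+s-k)N(\ga).
\end{equation}
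For $p\ne3$, the form $N$ represents over $\Z_p$ every unit, and four times every unit. Fix an integer $n$ outside the classes \eqref{eq:cong}.

If $n\equiv0\pmod3$, start from the zero position. One translation gives the sizes $9N(\ga)$. These include the position $(5,2,2,0,\dots)$ of size $9$, for $\ga=-e_1$, and a position of size $36$, for $\ga=2e_1$. A second translation, with $k=0$ or with $k=5$ and $\ga=\tau e_2$, then yields the polynomials
$$
9+90N,\qquad36+333N,\qquad9+15\tau+45\tau^2.
$$
The last represents $n$ over $\Z_3$. For $p\ne3$, the form $9N$ represents $n$ if $p\nmid n$, or if $p=2$ and $n\equiv4\pmod8$. If $p\mid n$ and $p\ge7$, use $9+90N$. If $p=5$ divides $n$, or if $p=2$ and $8\mid n$, use $36+333N$.

If $n\equiv1\pmod3$, start from $(1,0,\dots)$. With $k=1$ and $k=0$, formula \eqref{eq:ex} gives $N(3\ga-e_1)$ and $1+18N$. Taking $\ga=e_1$ in the former gives a position of size $4$, from which we get $4+45N$. The first polynomial represents $n$ over $\Z_3$, as one sees by taking $\ga=\tau e_2$. It also does so over $\Z_p$ if $p\nmid3n$, or if $p=2$ and $n\equiv4\pmod8$. The second handles the primes $p\ge5$ dividing $n$, and the third handles $p=2$ when $8\mid n$.

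Now let $q$ be any modulus. For each prime power $p^e\,\|\,q$, we have found a product of at most two translations which takes the starting position to one of size $\equiv n\pmod{p^e}$. Choose the parameters $\ga$ of these translations to be, in addition, divisible by $q/p^e$. The product is then the identity modulo $q/p^e$. Composing the products for all $p\mid q$ gives a position of size $\equiv n\pmod q$. Hence $n$ is admissible, and the corollary follows.

\end{document}
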